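\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}\def\cP{\mathcal{P}}
\def\bR{\mathbb{R}}\def\bE{\mathbb{E}}
\def\fX{\mathbf{X}}\def\fY{\mathbf{Y}}\def\fZ{\mathbf{Z}}\def\fB{\mathbf{B}}
\def\one{\mathbf{1}}\def\fg{\mathfrak{g}}\def\dd{\mathrm{d}}
\def\pv{p\text{-var}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

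\title{Orbit Closures of Young Translation on Rough Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the closure of every orbit of Young translation. A weakly
geometric rough path over $\bR^d$ can be brought arbitrarily close to another one by
smooth translations, with no loss of H\"older exponent, if and only if the two agree to
leading order at small scales. Over a Banach space the same is true for geometric rough
paths, and for all weakly geometric rough paths in $p$-variation. In H\"older topology it
is true when the tensor powers of the space contain no copy of $\ell^1$, and
counterexamples show that this condition cannot be removed. We also treat branched rough
paths and derive support theorems.
\end{abstract}

\section{Introduction}

Let $x$ be an $\alpha$-H\"older path, $0<\alpha<1$, and suppose that we may add to it any
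smooth path. Which paths $y$ can be approached in $\alpha$-H\"older norm? A smooth shift
is invisible at small scales, so the increments of $y-x$ must be $o(|t-s|^\alpha)$.
Mollifying $y-x$ shows that this condition is also sufficient. The H\"older space thus
splits into closed classes, in each of which every orbit is dense. In particular, a law
which is carried by one class and is quasi-invariant under smooth shifts has that class
as its support.

Support theorems for differential equations require the same information for rough paths
\cite{Lyo98,LQZ02,FV10}, where the shift is replaced by the Young translation
$\fX\boxplus h$. Bellingeri, Gassiat and Nouaille \cite[Theorem 3.6]{BGN26} recently
proved that every orbit is dense in the space of \emph{geometric} rough paths over
$\bR^d$, that is, in the closure of the lifts of smooth paths. For \emph{weakly
geometric} rough paths they obtain convergence only for exponents $\alpha'<\alpha$. Their
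proof rests on the Chow--Rashevskii theorem with rough drift of Gassiat and Suciu
\cite{GS24} and on a compactness argument, both of which are finite-dimensional.

We describe all orbit closures at the exponent $\alpha$ itself, and we do so over Banach
spaces. Let $N=\lfloor1/\alpha\rfloor$. For an interval $J\subset[0,1]$ put
\begin{equation}\label{eq:metrics}
\rho_{\alpha;J}(\fX,\fY)=\sup_{\substack{s<t\\ s,t\in J}}\ \sum_{k=1}^N
\frac{\|\fX^k_{s,t}-\fY^k_{s,t}\|}{|t-s|^{k\alpha}},\qquad
d_\alpha(\fX,\fY)=\lim_{\delta\to0}\ \sup_{|J|\le\delta}\rho_{\alpha;J}(\fX,\fY).
\end{equation}
Then $\rho_\alpha=\rho_{\alpha;[0,1]}$ is the inhomogeneous rough path distance, while
the pseudometric $d_\alpha$ sees only small scales. Our main result is
Theorem~\ref{thm:precise}. For weakly geometric rough paths it reads as follows.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$ and let $\fX,\fY$ be weakly geometric $\alpha$-H\"older rough paths
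over a Banach space $V$. Assume one of the following:
\begin{enumerate}[(i)]
\item $V^{\otimes j}$ contains no isomorphic copy of $\ell^1$ whenever $(j+1)\alpha<1$,
as is the case for $V=\bR^d$;
\item $\fX$ is geometric.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
d_\alpha(\fX,\fY)\le\inf_{h\in C^\infty([0,1],V)}\rho_\alpha(\fX\boxplus h,\fY)
\le C\,d_\alpha(\fX,\fY),
\end{equation}
where $C$ depends only on $\alpha$ and on a bound for the norms of $\fX$ and $\fY$. In
particular, the closure of the orbit of $\fX$ is $\{\fY: d_\alpha(\fX,\fY)=0\}$.
\end{theorem}

For $V=\bR^d$, the theorem of \cite{BGN26} describes one of these classes, that of the
constant path. The $p$-variation analogue of \eqref{eq:main} holds with no assumption on
$V$ or $\fX$ (Theorem~\ref{thm:pvar}). One might therefore expect that the assumption in
Theorem~\ref{thm:main} can be dropped. This is false.

\begin{theorem}\label{thm:sharp}
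Let $\alpha<1/2$ with $1/\alpha\notin\mathbb N$. In each of the following cases there are
weakly geometric $\alpha$-H\"older rough paths $\fX,\fY$ over $V$ such that
$d_\alpha(\fX,\fY)=0$ and $\inf_h\rho_\alpha(\fX\boxplus h,\fY)>0$:
\begin{enumerate}[(i)]
\item $V$ contains an isomorphic copy of $\ell^1$;
\item $V=\ell^q$ with $1\le q\le N-1$, and the tensor norms are the projective ones.
\end{enumerate}
\end{theorem}

Thus for $1/3<\alpha<1/2$, the estimate \eqref{eq:main} holds for all $\fX,\fY$ \emph{if
and only if} $V$ does not contain $\ell^1$. The range of $j$ in Theorem~\ref{thm:main} is
sharp as well. Indeed, the $j$-fold projective tensor power of $\ell^q$ is reflexive for
$j<q<\infty$ \cite{AF96,AF97}. So for $\alpha$ as in Theorem~\ref{thm:sharp} and
projective norms, \eqref{eq:main} holds over $\ell^q$ exactly when $q>N-1$. Over a
Hilbert space with Hilbert--Schmidt norms it holds for every $\alpha$.

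The difficulty is already visible for $V=\bR^2$ and $N=2$, when $\fY$ differs from $\fX$
by an area growing linearly in time. The classical way to create area is to insert many
small loops. A loop $h$ of radius $r$, run on an interval $[s,s+\ell]$, changes the second
level by
\[
\int h_{s,u}\otimes\dd h_u+\int\big(\fX^1_{s,u}\otimes\dd h_u+\dd h_u\otimes
\fX^1_{u,s+\ell}\big).
\]
The first term is the area we want and has size $r^2$. The second may have size
$r\ell^\alpha$. Since $\fX$ and $\fY$ have the same first level, $h$ must be small in
H\"older norm, which forces $r\ll\ell^\alpha$. Unless $\fX$ is geometric, the error made
by each loop can therefore be much larger than its intended effect. For a related reason
the controls of \cite{BGN26} cannot be used: they are only bounded by the local H\"older
norm of $\fX$, which is no longer small.

We proceed by induction on the level. First we modify each loop, using directions of lower
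level, so that its error is exactly \emph{linear} in the loop. Changing the sign of the
loop then reverses the error and keeps the area. Next we place loops at many scales and at
random positions, and choose their signs and numbers so that the errors cancel. This is
possible as soon as the errors do not span a copy of $\ell^1$.

As an application, the support of a quasi-invariant law carried by one class is that whole
class. This identifies the support of a fractional Brownian rough path centered at any
weakly geometric rough path; geometric centers were treated in \cite{BGN26}.

\begin{remark}
The proof takes place in a graded algebra. It covers branched rough paths, and more
generally rough paths over a Hopf algebra as in \cite{TZ20}, provided the controls take
values in a generating subspace of the Lie algebra. This condition is necessary. The
question is raised in \cite[Remark 1.2]{BGN26}, which outlines an approach to density of
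orbits for cofree Hopf algebras. We do not need cofreeness, and we work in the original
coordinates.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. Matching increments on the cells of a fine
partition, and the passage from orbits to supports, follow \cite{BGN26}. Translations in
directions of higher level go back to \cite{Lyo98} and are developed in
\cite{BFPP22,GL26}; we write them with the variation of constants formula of control
theory \cite{AS04}. Generating brackets by fast loops is classical, see
\cite{SL91,FO09}. The new steps are the linearisation and cancellation of the errors, and
the obstructions. We do not know whether assumption (i) of Theorem~\ref{thm:main} is
necessary for every $V$ and every choice of tensor norms when $\alpha\le1/3$.
\end{remark}

Section~\ref{sec:2} fixes the setting and proves a patching lemma. Section~\ref{sec:3}
contains the precise statement and the proof of Theorem~\ref{thm:main}, together with its
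$p$-variation version. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:4}, and the
support theorems in Section~\ref{sec:5}.

\section{Preliminaries}\label{sec:2}

\subsection{Rough paths and translations}

Throughout, $\alpha\in(0,1)$, $N=\lfloor1/\alpha\rfloor$, and $K$ is the largest integer
with $K\alpha<1$. Thus $K=N$ unless $1/\alpha$ is an integer, in which case $K=N-1$.

Let $A=A_0\oplus\dots\oplus A_N$ be a graded algebra with $A_0=\bR\one$ and $A_iA_j=0$
for $i+j>N$, whose components are Banach spaces satisfying $\|xy\|\le\|x\|\|y\|$. We write
$x^k=\pi_kx$ for the component of level $k$, and use $\pi_{<k}$, $A_{>k}$ and similar
notation in the obvious sense. Let $\fg=\fg_1\oplus\dots\oplus\fg_N$ be a closed graded
Lie subalgebra of $A$, and let $G=\exp\fg$, which is a closed group. The controls take
values in a closed graded subspace $W\subset\fg_{\le K}$ such that
\begin{equation}\label{eq:generate}
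W_k+\sum_{i+j=k}[\fg_i,\fg_j]\ \text{ is dense in }\fg_k\ \text{ for all }k\le K.
\end{equation}
We denote by $C_0^\infty(W)$ the space of smooth paths $[0,1]\to W$ starting at $0$. We
have two settings in mind.

In the \emph{tensor setting}, $V$ is a real Banach space, $A_k=V^{\otimes k}$, $\fg_k$ is
the closure of the homogeneous Lie polynomials of degree $k$, and $W=V$. The tensor powers
are completed for norms such that $\|x\otimes y\|\le\|x\|\|y\|$, permutations of the
factors are isometries, and $\|\xi_1\otimes\dots\otimes\xi_k\|\le\prod\|\xi_i\|$ for
$\xi_i\in V^*$. The projective, injective and Hilbert--Schmidt norms all qualify.

In the \emph{finite-dimensional setting}, $\dim A<\infty$. For instance, $A$ may be the
truncated graded dual of a connected graded Hopf algebra with finite-dimensional
components, and $G$ its group of characters. This includes branched rough paths.

For $\lambda>0$ set $\|x\|_\lambda=\sum_{k=0}^N\lambda^{-k\alpha}\|x^k\|$, and let
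$\|x\|=\|x\|_1$. These norms are submultiplicative and, since $N\alpha\le1$,
\begin{equation}\label{eq:scales}
\|x\|_\mu\le\|x\|_\lambda\le\frac\mu\lambda\,\|x\|_\mu\qquad(0<\lambda\le\mu).
\end{equation}
Inversion and logarithm are polynomial on $G$, so they are Lipschitz on bounded sets for
$\|\cdot\|_\lambda$, uniformly in $\lambda$.

For a path $\fX\colon[0,1]\to G$ with $\fX_0=\one$ and $J=[s,t]$, write
$\fX_J=\fX_{s,t}=\fX_s^{-1}\fX_t$. Let $\cC^\alpha$ be the set of such paths with
$\|\fX\|_\alpha:=\sup_{s<t}\|\fX_{s,t}\|_{t-s}<\infty$. In this notation
$\rho_{\alpha;J}(\fX,\fY)$ is the supremum of $\|\fX_{s,t}-\fY_{s,t}\|_{t-s}$ over $s<t$
in $J$. In the tensor setting, $\cC^\alpha$ is the space of \emph{weakly geometric} rough
paths. The \emph{geometric} ones are the $\rho_\alpha$-limits of step-$N$ signatures
$S(h)$ of smooth paths.

Let $\fX$ be a continuous path in $G$, and let $H$ be a continuous path of bounded
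variation in $\fg$. We define
\[
(\fX\boxplus H)_t=P_t\fX_t,\qquad\text{where}\quad
\dd P_t=P_t\,\fX_t\,\dd H_t\,\fX_t^{-1},\quad P_0=\one.
\]
Conjugation by $G$ preserves $\fg$, so $P$ takes values in $G$. Conjugating $P_s^{-1}P_r$
by $\fX_s$ gives the local form
\begin{equation}\label{eq:local}
(\fX\boxplus H)_{s,t}=Q_t\fX_{s,t},\qquad
\dd Q_r=Q_r\,\fX_{s,r}\,\dd H_r\,\fX_{s,r}^{-1},\quad Q_s=\one,
\end{equation}
and Picard iteration gives
\begin{equation}\label{eq:dyson}
(\fX\boxplus H)_{s,t}=\fX_{s,t}+\sum_{m=1}^N\ \int_{s<r_1<\dots<r_m<t}
\fX_{s,r_1}\,\dd H_{r_1}\,\fX_{r_1,r_2}\cdots\dd H_{r_m}\,\fX_{r_m,t}.
\end{equation}
In the tensor setting, the product rule shows that $S(x)\boxplus h=S(x+h)$ for $V$-valued
paths $x,h$ of bounded variation. Since \eqref{eq:dyson} is continuous under uniform
convergence of $\fX$, we recover the usual Young translation.

We measure translations by
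\[
|H|_{\alpha;J}=\sup_{s<t,\ s,t\in J}\int_s^t\|\dd H_r\|_{t-s},\qquad
|H|_\alpha=|H|_{\alpha;[0,1]}.
\]
A \emph{drift} is a continuous, piecewise $C^1$ path $H\colon[0,1]\to\fg_{\le K}$ with
$H_0=0$.

\begin{lemma}\label{lem:basic}
One has $(\fX\boxplus H)\boxplus H'=\fX\boxplus(H+H')$. If $\|\fX\|_\alpha$,
$\|\fX'\|_\alpha$, $|H|_{\alpha;J}$ and $|H'|_{\alpha;J}$ are at most $M$, then
\begin{equation}\label{eq:lip}
\rho_{\alpha;J}(\fX\boxplus H,\fX'\boxplus H')\le
C(\alpha,M)\big(\rho_{\alpha;J}(\fX,\fX')+|H-H'|_{\alpha;J}\big).
\end{equation}
If $H$ is Lipschitz with values in $\fg_{\le K}$, then $d_\alpha(\fX\boxplus H,\fX)=0$.
\end{lemma}

\begin{proof}
Write $\fX\boxplus H=P\fX$ and $(P\fX)\boxplus H'=P'P\fX$. By the product rule,
$\dd(P'P)=P'P\,\fX\,\dd(H+H')\,\fX^{-1}$, which is the first claim. For \eqref{eq:lip},
subtract the two expansions \eqref{eq:dyson}, replace one factor at a time, and apply
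$\|\cdot\|_{t-s}$ together with the first inequality of \eqref{eq:scales}. The last claim
follows because $|H|_{\alpha;J}\le\operatorname{Lip}(H)|J|^{1-K\alpha}$.
\end{proof}

\subsection{Patching local estimates}

\begin{lemma}\label{lem:patch}
Let $\fY,\fZ\in\cC^\alpha$, with $\|\fY\|_\alpha\le M$, and let $\varepsilon\le M$. Let
$\cI$ be a finite family of closed subintervals of $J$ with disjoint interiors, such that
$\fY$ and $\fZ$ have the same increments on each component of $J\setminus\bigcup\cI$. Put
$R_I=\fZ_I-\fY_I$. Assume that $\rho_{\alpha;I}(\fZ,\fY)\le\varepsilon$ for $I\in\cI$, and
that
\begin{equation}\label{eq:patch}
\sum_{I\in\cI,\ I\subset[s,t]}\|R_I\|_{t-s}\le\varepsilon\qquad\text{for all }
[s,t]\subset J.
\end{equation}
Then, with $C=C(\alpha,M)$,
\[
\rho_{\alpha;J}(\fZ,\fY)\le C\varepsilon,\qquad
\|\fZ_J-\fY_J\|_{|J|}\le C\sum_{I\in\cI}\|R_I\|_{|J|}.
\]
Condition \eqref{eq:patch} holds in particular if $\|R_I\|\le\varepsilon|I|$ for all
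$I\in\cI$.
\end{lemma}

\begin{proof}
Suppose first that neither $s$ nor $t$ is interior to a member of $\cI$. Substituting
$\fZ_I=\fY_I+R_I$ in Chen's relation gives
\begin{equation}\label{eq:expand}
\fZ_{s,t}-\fY_{s,t}=\sum_{m=1}^N\ \sum_{I_1<\dots<I_m}
\fY_{s,s_1}R_{I_1}\fY_{t_1,s_2}\cdots R_{I_m}\fY_{t_m,t},
\end{equation}
where the $I_l=[s_l,t_l]$ run over the members of $\cI$ contained in $[s,t]$. Hence
\[
\|\fZ_{s,t}-\fY_{s,t}\|_{t-s}\le C\sum_{I\subset[s,t]}\|R_I\|_{t-s}\le C\varepsilon.
\]
A general subinterval of $J$ splits into at most three intervals, each of which is either
of this kind or contained in a member of $\cI$. Chen's relation and \eqref{eq:scales} then
give the bound on $\rho_{\alpha;J}$. The last assertion follows from
$\|R_I\|_{t-s}\le\|R_I\|/(t-s)$.
\end{proof}

\section{Convergence of translations}\label{sec:3}

The proof has two parts. We first obtain the upper bound in \eqref{eq:main} with arbitrary
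drifts in place of smooth $W$-valued paths. We then show that translation by a drift never
leaves the closure of an orbit.

\subsection{Steering with drifts}

\begin{proposition}\label{prop:steer}
If $\|\fX\|_\alpha,\|\fY\|_\alpha\le M$, then
$\inf_H\rho_\alpha(\fX\boxplus H,\fY)\le C(\alpha,M)\,d_\alpha(\fX,\fY)$, where the
infimum is over all drifts.
\end{proposition}

\begin{proof}
Let $d_\alpha(\fX,\fY)<\eta\le3M$, and choose a partition of $[0,1]$ such that
$\rho_{\alpha;J}(\fX,\fY)\le\eta$ on each cell. On the cell $J=[s,t]$ set
\[
z=\log(\fY_J\fX_J^{-1}),\qquad \dot H'_r=|J|^{-1}\,\fX_{s,r}^{-1}\,z\,\fX_{s,r}.
\]
By \eqref{eq:local}, $(\fX\boxplus H')_J=e^z\fX_J=\fY_J$. Moreover $\|z\|_{|J|}\le C\eta$,
so $\|\dot H'_r\|_{|J|}\le C\eta/|J|$.

Let $H=\pi_{\le K}H'$. By \eqref{eq:scales} we have $|H|_{\alpha;J}\le C\eta$, and hence
$\rho_{\alpha;J}(\fX\boxplus H,\fY)\le C\eta$ by \eqref{eq:lip}. If $K=N$, then
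$(\fX\boxplus H)_J=\fY_J$. Otherwise $N\alpha=1$, and \eqref{eq:dyson} shows that
$\fY_J-(\fX\boxplus H)_J=\int_J\pi_N\dot H'_r\,\dd r$, which has norm at most $C\eta|J|$.
In both cases Lemma~\ref{lem:patch} gives $\rho_\alpha(\fX\boxplus H,\fY)\le C\eta$.
\end{proof}

\subsection{Generating a bracket}

\begin{definition}
A rough path $\fX\in\cC^\alpha$ satisfies \emph{condition} (A) if one of the following
holds:
\begin{enumerate}[(a)]
\item $d_\alpha(\fX,\one)=0$;
\item $\dim A<\infty$;
\item we are in the tensor setting, and $V^{\otimes j}$ contains no isomorphic copy of
$\ell^1$ for $1\le j\le K-1$.
\end{enumerate}
\end{definition}

Geometric rough paths satisfy (a), by Lemma~\ref{lem:basic}. Condition (A) passes from
$\fX$ to every $\fZ$ with $d_\alpha(\fZ,\fX)=0$.

In this subsection we fix $\fX\in\cC^\alpha$, extended as a constant after time $1$, and
elements $a\in\fg_i$, $b\in\fg_j$ with $k:=i+j\le K$. Put $\beta=k\alpha<1$. Constants may
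depend on $\alpha$, $\|\fX\|_\alpha$, $a$ and $b$. Our aim is to imitate a drift in the
direction $[a,b]$ by drifts of level less than $k$.

For $I=[s,s+\ell]$, let $\gamma^I\colon I\to\fg$ be the loop based at $0$ which is affine
on the four quarters of $I$, with successive increments
\[
\ell^{i\alpha}a,\qquad \ell^{j\alpha}b,\qquad-\ell^{i\alpha}a,\qquad-\ell^{j\alpha}b.
\]
Define a drift $U^I$ with values in $\fg_{<k}$, and an error $e(I)\in\fg_k$, by
\[
\zeta_r=\fX_{s,r}^{-1}\,\dot\gamma^I_r\,\fX_{s,r},\qquad
\dot U^I_r=1_I(r)\,\pi_{<k}\zeta_r,\qquad
e(I)=\ell^{-\beta}\int_I\pi_k\zeta_r\,\dd r.
\]

\begin{lemma}\label{lem:loop}
One has $\|e(I)\|\le C\rho_{\alpha;I}(\fX,\one)\le C$. For $|\theta|\le1$, one has
$\rho_{\alpha;I}(\fX\boxplus\theta U^I,\fX)\le C|\theta|$ and
\begin{equation}\label{eq:loop}
(\fX\boxplus\theta U^I)_I-\fX_I\equiv|I|^\beta\big(\theta^2[a,b]-\theta\,e(I)\big)
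\pmod{A_{>k}}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\dot\gamma^I_r\|_\ell\le C/\ell$, and therefore
$\|\zeta_r-\dot\gamma^I_r\|_\ell\le C\rho_{\alpha;I}(\fX,\one)/\ell$. As
$\pi_k\dot\gamma^I=0$, this bounds $e(I)$. It also gives $|U^I|_{\alpha;I}\le C$ by
\eqref{eq:scales}, so the second estimate follows from \eqref{eq:lip}.

Modulo $A_{>k}$, elements of level $k$ are central. Hence
\[
\fX_{s,r}\,\dot U^I_r\,\fX_{s,r}^{-1}\equiv
\fX_{s,r}(\zeta_r-\pi_k\zeta_r)\fX_{s,r}^{-1}\equiv\dot\gamma^I_r-\pi_k\zeta_r.
\]
Put $a'=\theta\ell^{i\alpha}a$ and $b'=\theta\ell^{j\alpha}b$. The solution of
\eqref{eq:local} for $H=\theta U^I$ then satisfies
\[
Q_{s+\ell}\equiv e^{a'}e^{b'}e^{-a'}e^{-b'}\big(\one-\theta\ell^\beta e(I)\big)
\equiv\one+[a',b']-\theta\ell^\beta e(I).
\]
Multiplying by $\fX_I$ gives \eqref{eq:loop}.
\end{proof}

The next lemma is the only place where condition (A) is used. We need two facts about
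Banach spaces. By Rosenthal's theorem \cite{Ros74}, a space contains no copy of $\ell^1$
if and only if every bounded sequence has a weakly Cauchy subsequence; this property is
therefore stable under finite direct sums. By a theorem of Pisier \cite{Pis78}, if $E$
contains no copy of $\ell^1$, then neither does $L^2(\Omega;E)$, for any probability space
$\Omega$. Both stability statements are trivial in finite dimension.

\begin{lemma}\label{lem:cancel}
Assume (A). Let $(\tau_n)$ be independent and uniformly distributed on an interval
$J\subset[0,1]$, let $\ell_n=2^{-n}$, and let $f_n=e([\tau_n,\tau_n+\ell_n])$. For all
$\eta>0$ and $n_0\ge1$ there is a finitely supported real sequence $(c_n)_{n\ge n_0}$ with
\[
\sum_n|c_n|=1,\qquad\bE\Big\|\sum_nc_nf_n\Big\|\le\eta.
\]
\end{lemma}

\begin{proof}
In case (a), $f_n\to0$ uniformly by Lemma~\ref{lem:loop}, and one term suffices.

In the other cases we claim that $f_n=T\tilde f_n$, where $E$ is a Banach space with no
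copy of $\ell^1$, $T\colon E\to A_k$ is a bounded operator, and $(\tilde f_n)$ is bounded
in $L^2(\Omega;E)$. This is enough. Indeed, if the conclusion failed, then
$(\tilde f_n)_{n\ge n_0}$ would be equivalent to the unit vector basis of $\ell^1$,
contrary to Pisier's theorem.

In case (b), take $E=\fg_k$. In case (c), define
\[
D_a(v_1\otimes\dots\otimes v_j)=[\dots[[a,v_1],v_2],\dots,v_j].
\]
Then $D_a(y)$ is a signed sum of $2^j$ permutations of $a\otimes y$, so $D_a$ extends to a
bounded operator $V^{\otimes j}\to V^{\otimes k}$. The rule $y\cdot v=[y,v]$, $v\in V$,
defines a right action of the tensor algebra, in which any Lie element $z$ acts by
$y\mapsto[y,z]$. Thus $e^z$ acts by $y\mapsto e^{-z}ye^z$, and
$\pi_k(x^{-1}ax)=D_a(x^j)$ for $x\in G$. In the same way $\pi_k(x^{-1}bx)=D_b(x^i)$.
Writing $\gamma^I_{s+\ell u}=\ell^{i\alpha}\phi(u)a+\ell^{j\alpha}\psi(u)b$, we obtain
\[
e(I)=D_a\Big(\int_0^1\ell^{-j\alpha}\fX^j_{s,s+\ell u}\,\phi'(u)\,\dd u\Big)
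+D_b\Big(\int_0^1\ell^{-i\alpha}\fX^i_{s,s+\ell u}\,\psi'(u)\,\dd u\Big).
\]
Both integrals are uniformly bounded and continuous in $s$. Since $i,j\le K-1$, the claim
holds with $E=V^{\otimes j}\oplus V^{\otimes i}$.
\end{proof}

We now convert the coefficients $c_n$ into numbers of loops.

\begin{lemma}\label{lem:select}
Assume (A). Let $\varepsilon\in(0,1)$, and let $J\subset[0,1]$ be an interval with
$|J|^{1-\beta}\le\varepsilon^2$. There are a finite family $\cI$ of disjoint closed
subintervals of $J$ and signs $\sigma_I\in\{-1,1\}$ such that
\begin{equation}\label{eq:packing}
\sum_{I\in\cI}|I|^\beta\le2\varepsilon^{-2}|J|,\qquad
\sum_{I\in\cI,\ I\subset[s,t]}|I|^\beta\le C(t-s)^\beta\quad\text{for }[s,t]\subset J,
\end{equation}
with $C$ depending only on $\beta$, and
\begin{equation}\label{eq:balance}
\Big\|\sum_{I\in\cI}|I|^\beta\big(\varepsilon^2[a,b]-\varepsilon\sigma_Ie(I)\big)
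-|J|\,[a,b]\Big\|\le\varepsilon|J|.
\end{equation}
\end{lemma}

\begin{proof}
Let $L=\varepsilon^{-2}|J|$, and take $(c_n)_{n\ge n_0}$ from Lemma~\ref{lem:cancel} with
$\eta=\varepsilon^2/2$. Below, $n$ runs over the support of $(c_n)$, and $o(1)$ refers to
$n_0\to\infty$ with $J$ and $\varepsilon$ fixed. Put
$m_n=\lceil L|c_n|\ell_n^{-\beta}\rceil$. Since $\sum_{n\ge n_0}\ell_n^\beta=o(1)$ and
$\beta<1$,
\begin{equation}\label{eq:weights}
\sum_n\big|m_n\ell_n^\beta-L|c_n|\big|=o(1),\qquad\sum_nm_n\ell_n^\beta=L+o(1),\qquad
\sum_nm_n\ell_n=o(1).
\end{equation}
For $0\le q<m_n$, let $\tau_{n,q}\in J$ be congruent to $\tau_n+q|J|/m_n$ modulo $|J|$.
Give the interval $I_{n,q}=[\tau_{n,q},\tau_{n,q}+\ell_n]$ the sign
$\sigma_n=\operatorname{sign}c_n$.

For each choice of indices $(q_n)$, the family $(\tau_{n,q_n})_n$ has the law of
$(\tau_n)_n$. Averaging over these choices gives
\[
\bE\Big\|\sum_n\frac{c_n}{m_n}\sum_qe(I_{n,q})\Big\|\le\eta.
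\]
As $e$ is bounded, \eqref{eq:weights} yields
\begin{equation}\label{eq:mean}
\bE\Big\|\sum_{n,q}\sigma_n\ell_n^\beta\,e(I_{n,q})\Big\|\le L\eta+o(1)=\tfrac12|J|+o(1).
\end{equation}

For large $n_0$ we have $m_n\ell_n<|J|$, so intervals with the same index $n$ are
disjoint. Discard $I_{n,q}$ if it is not contained in $J$, or if it meets some $I_{n',q'}$
with $n'<n$. The remaining intervals form a disjoint family $\cI$. By independence, a
given interval is discarded with probability at most
\[
|J|^{-1}\Big(\ell_n+2\sum_{n'<n}m_{n'}\ell_{n'}\Big)=o(1),
\]
uniformly in $n$ and $q$. Hence the sum of $|I|^\beta$ over the discarded intervals has
expectation $o(1)$. By \eqref{eq:weights} and \eqref{eq:mean}, the left side of
\eqref{eq:balance} has expectation at most $\varepsilon|J|/2+o(1)$. So \eqref{eq:balance}
holds for some outcome when $n_0$ is large.

For large $n_0$ we also have $\sum_nm_n\ell_n^\beta\le2L$, which gives the first bound in
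\eqref{eq:packing}. An interval $[s,t]\subset J$ contains at most $1+m_n(t-s)/|J|$ of the
intervals with index $n$, and none if $\ell_n>t-s$. Therefore, for every outcome,
\[
\sum_{I\subset[s,t]}|I|^\beta\le\sum_{\ell_n\le t-s}\ell_n^\beta+2\varepsilon^{-2}(t-s)
\le C(t-s)^\beta,
\]
where we used $(t-s)^{1-\beta}\le\varepsilon^2$.
\end{proof}

\begin{proposition}\label{prop:bracket}
Assume (A), and let $H$ be the drift with $\dot H=1_{[t_0,t_1]}\,[a,b]$. Then
$\fX\boxplus H$ is a $\rho_\alpha$-limit of translates of $\fX$ by drifts with values in
$\fg_{<k}$.
\end{proposition}

\begin{proof}
Fix $\varepsilon\in(0,1)$; the constants below do not depend on it. Divide $[t_0,t_1]$
into cells $J$ with $|J|^{1-\beta}\le\varepsilon^2$ and $|J|^\alpha\le\varepsilon^2$.
Apply Lemma~\ref{lem:select} in each cell, and let $U$ be the sum of all the resulting
drifts $\varepsilon\sigma_IU^I$. Put $\fZ=\fX\boxplus U$ and $\fY=\fX\boxplus H$.

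Fix a cell $J$ with its family $\cI$. By Lemma~\ref{lem:loop}, $R_I=\fZ_I-\fX_I$ lies in
$A_{\ge k}$ and $\|R_I\|_{|I|}\le C\varepsilon$. Consequently
\[
\|R_I\|_\lambda\le C\varepsilon\,(|I|/\lambda)^\beta\qquad\text{for }\lambda\ge|I|.
\]
By \eqref{eq:packing}, Lemma~\ref{lem:patch} applies to $\fZ$ and $\fX$ on $J$. It gives
\[
\rho_{\alpha;J}(\fZ,\fX)\le C\varepsilon,\qquad
\|\fZ_J-\fX_J\|_{|J|}\le C\varepsilon^{-1}|J|^{1-\beta}.
\]
Also $\rho_{\alpha;J}(\fY,\fX)\le C|J|^{1-\beta}$ by \eqref{eq:lip}. Thus
\begin{equation}\label{eq:cell}
\rho_{\alpha;J}(\fZ,\fY)\le C\varepsilon,\qquad
\|\fZ_J-\fY_J\|_{|J|}\le C\varepsilon^{-1}|J|^{1-\beta}.
\end{equation}
Modulo $A_{>k}$ we have $\fZ_J-\fX_J\equiv\sum_IR_I$ by \eqref{eq:expand}, and
$\fY_J-\fX_J\equiv|J|[a,b]$ by \eqref{eq:dyson}. So \eqref{eq:loop} and \eqref{eq:balance}
give $\|\pi_{\le k}(\fZ_J-\fY_J)\|\le\varepsilon|J|$. For the higher levels,
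\eqref{eq:cell} gives
\[
\|\pi_{>k}(\fZ_J-\fY_J)\|\le|J|^{\beta+\alpha}\|\fZ_J-\fY_J\|_{|J|}
\le C\varepsilon^{-1}|J|^{1+\alpha}\le C\varepsilon|J|.
\]
A second application of Lemma~\ref{lem:patch}, now to the family of cells, shows that
$\rho_\alpha(\fZ,\fY)\le C\varepsilon$.
\end{proof}

\subsection{Proof of the main theorem}

The following statement contains Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:precise}
Let $\fX,\fY\in\cC^\alpha$ with $\|\fX\|_\alpha,\|\fY\|_\alpha\le M$, and assume that
$\fX$ satisfies (A). Then
\[
d_\alpha(\fX,\fY)\le\inf_{h\in C_0^\infty(W)}\rho_\alpha(\fX\boxplus h,\fY)
\le C(\alpha,M)\,d_\alpha(\fX,\fY).
\]
\end{theorem}

\begin{proof}
The lower bound holds because $d_\alpha\le\rho_\alpha$ and
$d_\alpha(\fX\boxplus h,\fX)=0$.

Let $\cO$ be the closure of $\{\fX\boxplus h:h\in C_0^\infty(W)\}$. Every $\fZ\in\cO$ has
$d_\alpha(\fZ,\fX)=0$, and so satisfies (A). Let $\cD$ be the set of drifts $H$ such that
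$\cO\boxplus H\subset\cO$. By Lemma~\ref{lem:basic}, $\cD$ contains $C_0^\infty(W)$, is
stable under addition, and is closed among drifts for $|\cdot|_\alpha$. In view of
Proposition~\ref{prop:steer}, it suffices to show that $\cD$ contains every drift.

Let $1\le k\le K$, and suppose that $\cD$ contains all drifts with values in $\fg_{<k}$;
this is trivial for $k=1$. Consider the drift with $\dot H=1_{[t_0,t_1]}z$, where
$z\in\fg_k$. If $z=[a,b]$ with $a,b$ homogeneous, then $H\in\cD$ by
Proposition~\ref{prop:bracket}, applied to each $\fZ\in\cO$. If $z\in W_k$, take a smooth
function $0\le\chi\le1$ and put $\dot h=\chi z$. Then
\[
|H-h|_\alpha\le\|z\|\,\|\chi-1_{[t_0,t_1]}\|_{L^1}^{1-k\alpha},
\]
which can be made arbitrarily small, so again $H\in\cD$. By \eqref{eq:generate}, the
derivative of any $\fg_k$-valued drift is a limit in $L^\infty$ of finite sums of
functions of these two kinds. So $\cD$ contains all drifts with values in $\fg_k$, and
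hence all drifts with values in $\fg_{\le k}$. This completes the induction.
\end{proof}

\begin{corollary}\label{cor:geometric}
Let $V$ be any Banach space. A weakly geometric rough path $\fX\in\cC^\alpha$ is geometric
if and only if $d_\alpha(\fX,\one)=0$. In that case its orbit is dense in the space of
geometric rough paths.
\end{corollary}

\begin{proof}
The geometric rough paths form the closure of the orbit of $\one$. Apply
Theorem~\ref{thm:precise}, first to $\one$ and then to $\fX$.
\end{proof}

The first assertion is classical for $V=\bR^d$ \cite[Theorem 8.22]{FV10}. It implies that,
over any Banach space, every $\fX\in\cC^\alpha$ is geometric for all $\alpha'<\alpha$ with
$\lfloor1/\alpha'\rfloor=N$. Grong, Nilssen and Schmeding \cite{GNS22} proved this for
Hilbert spaces and $N=2$. Any two elements of $\cC^\alpha$ can therefore be brought
arbitrarily close in $\rho_{\alpha'}$, as was shown in \cite{BGN26} for $\bR^d$.

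\begin{remark}
Condition \eqref{eq:generate} is necessary. If it fails at level $k$, choose
$\xi\in\fg_k^*$ vanishing on $W_k$ and on all brackets, and $z\in\fg_k$ with $\xi(z)=1$.
Then $\chi=\xi\circ\pi_k\circ\log$ is a homomorphism $G\to\bR$, and
$\chi((\fX\boxplus H)_1)=\chi(\fX_1)+\xi(H^k_1)$. So the translate of $\fX$ by
$t\mapsto tz$ is not in the closure of the orbit of $\fX$, although its
$d_\alpha$-distance to $\fX$ is zero.
\end{remark}

\subsection{The variation topology}

Let $p=1/\alpha$. For a two-parameter function $F$ with values in $A$, let $v_k(F;J)$ be
the supremum of $\sum_l\|F^k_{t_l,t_{l+1}}\|^{p/k}$ over all partitions of $J$. Set
\[
\rho_{\pv}(\fX,\fY)=\sum_{k=1}^Nv_k(\fX-\fY;[0,1])^{k/p}.
\]
Define $d_{\pv}$ by restricting to partitions of mesh at most $\delta$ and letting
$\delta\to0$. Both quantities are invariant under increasing homeomorphisms of $[0,1]$,
and translation commutes with these time changes. Moreover $\rho_{\pv}\le N\rho_\alpha$
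and $d_{\pv}\le Nd_\alpha$. In this topology a loop can be run arbitrarily fast at no
cost, which makes condition (A) unnecessary.

\begin{theorem}\label{thm:pvar}
Let $p>1$, and let $\fX,\fY$ be continuous paths in $G$ starting at $\one$, with
$\rho_{\pv}(\fX,\one)\le M$ and $\rho_{\pv}(\fY,\one)\le M$. Then
\[
d_{\pv}(\fX,\fY)\le\inf_{h\in C_0^\infty(W)}\rho_{\pv}(\fX\boxplus h,\fY)
\le C(p,M)\,d_{\pv}(\fX,\fY).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: time change.} Let $\cP$ be a partition of $[0,1]$, and let $\eta>0$ satisfy
$\sum_{J\in\cP}v_k(\fX-\fY;J)\le\eta^{p/k}$ for all $k$. Put
\[
w(t)=t+\sum_{k=1}^N\Big(v_k(\fX;[0,t])+v_k(\fY;[0,t])
+\eta^{-p/k}\sum_{J\in\cP}v_k(\fX-\fY;J\cap[0,t])\Big).
\]
The variation of a continuous rough path over an interval tends to zero with the length of
the interval \cite{LQ02}, and so does that of $\fX-\fY$. Together with the uniform
continuity of the increments, this shows that $w$ is continuous. Let $\varphi$ be the
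inverse of $w/w(1)$. Since $w(1)\le C$ and each $v_k$ is superadditive, $\varphi$ is
$C$-Lipschitz and
\begin{equation}\label{eq:timechange}
\|\fX\circ\varphi\|_\alpha+\|\fY\circ\varphi\|_\alpha\le C,\qquad
\rho_{\alpha;\varphi^{-1}(J)}(\fX\circ\varphi,\fY\circ\varphi)\le C\eta\quad(J\in\cP).
\end{equation}
Take the trivial partition and apply Lemma~\ref{lem:basic} to $H\circ\varphi$. We find
that translation by a fixed drift $H$ is continuous for $\rho_{\pv}$, and that
$d_{\pv}(\fX\boxplus H,\fX)=0$. The latter gives the lower bound.

\emph{Step 2: brackets.} We show that Proposition~\ref{prop:bracket} holds for every
$\fX\in\cC^\alpha$ if $\rho_\alpha$ is replaced by $\rho_{\pv}$. Divide $[t_0,t_1]$ into
cells $J=[s,s+\Delta]$, and let $I$ be the first half of $J$. Given $\kappa\in(0,1/2)$, let
$\psi$ be the homeomorphism which is the identity outside $[t_0,t_1]$, preserves each
cell, is affine on its two halves, and maps $I$ onto $[s,s+\kappa\Delta]$. It is
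$2$-Lipschitz. Define $\theta>0$ by $\theta^2(\Delta/2)^\beta=\Delta$, so that
$\theta\to0$ as $\Delta\to0$. Let $U=\theta\gamma^I$ on each $I$, and $U=0$ elsewhere. Put
\[
\widetilde\fZ=(\fX\circ\psi)\boxplus U,\qquad
\widetilde\fY=(\fX\boxplus H)\circ\psi=(\fX\circ\psi)\boxplus(H\circ\psi).
\]
By \eqref{eq:lip},
$\rho_{\alpha;J}(\widetilde\fZ,\widetilde\fY)\le C(\theta+\Delta^{1-\beta})$, uniformly in
$\kappa$. With $a'=\theta|I|^{i\alpha}a$ and $b'=\theta|I|^{j\alpha}b$, formula
\eqref{eq:local} gives
\[
\lim_{\kappa\to0}\widetilde\fZ_J=e^{a'}e^{b'}e^{-a'}e^{-b'}\fX_J
=\fX_J+\Delta[a,b]+o(\Delta).
\]
By \eqref{eq:dyson}, $\widetilde\fY_J$ has the same expansion, and both expansions are
uniform in $J$. Choosing first $\Delta$ and then $\kappa$ small, Lemma~\ref{lem:patch}
makes $\rho_\alpha(\widetilde\fZ,\widetilde\fY)$ arbitrarily small. The same is then true
of $\rho_{\pv}(\fX\boxplus(U\circ\psi^{-1}),\fX\boxplus H)$, and $U\circ\psi^{-1}$ is a
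drift with values in $\fg_{<k}$.

The induction in the proof of Theorem~\ref{thm:precise} now applies to the
$\rho_{\pv}$-closure of the orbit within $\cC^\alpha$. So for every $\fX\in\cC^\alpha$,
this closure contains all translates of $\fX$ by drifts.

\emph{Step 3: conclusion.} Let $\eta>d_{\pv}(\fX,\fY)$, and apply Step 1 with a
sufficiently fine partition. Then $d_\alpha(\fX\circ\varphi,\fY\circ\varphi)\le C\eta$, by
\eqref{eq:timechange} and Chen's relation. Proposition~\ref{prop:steer} and Step 2 provide
$h\in C_0^\infty(W)$ such that $g=h\circ\varphi^{-1}$ satisfies
$\rho_{\pv}(\fX\boxplus g,\fY)\le C\eta$.

The path $g$ is continuous and of bounded variation, and it remains to smooth it. Choose
$g_n\in C_0^\infty(W)$ such that $u_n=g_n-g$ tends to $0$ uniformly and is bounded in
variation. Put $\fZ=\fX\boxplus g$, so that $\fX\boxplus g_n=\fZ\boxplus u_n$.
Approximating $\fZ$ by step functions, we see that
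$\Gamma_n=\int_0^\cdot\fZ\,\dd u_n\,\fZ^{-1}$ tends to $0$ uniformly; it is also bounded
in variation. Integration by parts in $\dd P_n=P_n\,\dd\Gamma_n$ gives $P_n\to\one$, so
$\fZ\boxplus u_n\to\fZ$ uniformly.

The functions $\omega_n(s,t)=\sum_kv_k(\fZ;[s,t])+\int_s^t\|\dd u_n\|$ are superadditive
and uniformly bounded. Applying $\|\cdot\|_{\omega_n(s,t)}$ to \eqref{eq:dyson} gives
\[
\|(\fZ\boxplus u_n)^k_{s,t}-\fZ^k_{s,t}\|\le C'\omega_n(s,t)^{k\alpha+1-K\alpha},
\]
with $C'$ independent of $n$. The exponent is strictly larger than $k/p$. Interpolating
with the uniform convergence, we conclude that $\rho_{\pv}(\fX\boxplus g_n,\fZ)\to0$.
\end{proof}

\section{Obstructions in infinite dimension}\label{sec:4}

We now prove Theorem~\ref{thm:sharp}. We work in the tensor setting, with $N=K\ge2$. In
this section $I$ runs over the dyadic subintervals of $[0,1]$, the two halves of $I$ are
$I_-$ and $I_+$, and $\Lambda_I$ is the tent function of height $1$ supported on $I$. If
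$0<\beta<1$ and $(z_I)$ is a bounded family in a Banach space, then
$\sum_I|I|^\beta\Lambda_Iz_I$ is $\beta$-H\"older. Indeed, the intervals of length $2^{-n}$
contribute at most $C2^{-n\beta}\min(1,2^n|t-s|)$ to its increment over $[s,t]$.

\subsection{An obstruction at the first level}

The idea is to choose a path whose scalar projections exhaust the H\"older space. This
property survives small perturbations, and it prevents them from creating a prescribed
area.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Label a sequence in $V$ equivalent to the unit vector basis of $\ell^1$ as $u$, $v$, $z_*$,
$(z_I)$. Let $u^*,v^*\in V^*$ extend the coordinate functionals of $u$ and $v$, and put
\[
x_t=tz_*+\sum_I|I|^\alpha\Lambda_I(t)z_I.
\]
Every real $\alpha$-H\"older function $f$ with $f(0)=0$ has an expansion
$f(t)=c_*t+\sum_Ic_I|I|^\alpha\Lambda_I(t)$ whose coefficients are bounded by its H\"older
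constant $[f]_\alpha$ \cite{Cie60}. By the Hahn--Banach theorem there is a constant $C_0$
such that, for each such $f$, some $\xi\in V^*$ satisfies
\begin{equation}\label{eq:onto}
\xi\circ x=f,\qquad\xi(u)=0,\qquad\|\xi\|\le C_0[f]_\alpha.
\end{equation}

Let $\fX\in\cC^\alpha$ be a Lyons--Victoir lift of $x$ \cite{LV07}. We recall the
construction, which does not depend on the dimension. Given a lift up to level $k-1$, one
seeks increments $\exp(\log\fX_I+b_I)$ up to level $k$, with $b_I\in\fg_k$. Chen's
relation becomes $b_I=b_{I_-}+b_{I_+}+r_I$, where $r_I\in\fg_k$ is given by the
Baker--Campbell--Hausdorff formula and $\|r_I\|\le C|I|^{k\alpha}$. Take $b_{[0,1]}=0$ and
$b_{I_\pm}=(b_I-r_I)/2$. Since $k\alpha<1$, this gives $\|b_I\|\le C|I|^{k\alpha}$, and
dyadic chaining yields a lift up to level $k$.

Let $\fY$ be the translate of $\fX$ by the drift $t\mapsto t[u,v]$. Then
$d_\alpha(\fX,\fY)=0$, $\fY^1=\fX^1$ and $\fY^2_{0,1}=\fX^2_{0,1}+[u,v]$. Suppose that
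$h\in C_0^\infty(V)$ satisfies $\rho_\alpha(\fX\boxplus h,\fY)\le1/(2C_0)$, so that
$[h]_\alpha\le1/(2C_0)$. Starting from $\xi_0=u^*$, use \eqref{eq:onto} to choose
$\xi_{n+1}$ with
\[
\xi_{n+1}\circ x=-\xi_n\circ h,\qquad\xi_{n+1}(u)=0,\qquad
\|\xi_{n+1}\|\le\tfrac12\|\xi_n\|.
\]
The sum $\xi=\sum_n\xi_n$ satisfies $\xi\circ(x+h)=0$, $\xi(u)=1$ and
$\|\xi\|\le2\|u^*\|$. Since $v^*\circ x=0$, formula \eqref{eq:dyson} gives
\[
(\xi\otimes v^*)\big((\fX\boxplus h)^2_{0,1}-\fX^2_{0,1}\big)
=\int_0^1\xi(x_r+h_r)\,v^*(\dot h_r)\,\dd r=0.
\]
On the other hand $(\xi\otimes v^*)([u,v])=1$. Hence
$\rho_\alpha(\fX\boxplus h,\fY)\ge(2\|u^*\|\|v^*\|)^{-1}$, and the infimum over $h$ is
positive.
\end{proof}

\subsection{An obstruction at higher levels}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
If $N=2$, then $q=1$ and part (i) applies. So let $N\ge3$, and put $j=N-1\ge q$ and
$\beta=j\alpha$. Label the unit vectors of $\ell^q$ as $u$, $v$, $(a_I)$, $(b_I)$, and
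denote their coordinate functionals by a star. Define
\[
z_I=\ad_{a_I}^{\,j-1}b_I\in\fg_j,\qquad w=\ad_u^{\,j}v\in\fg_N,\qquad
x_t=\sum_I|I|^\beta\Lambda_I(t)z_I.
\]
Since $2j>N$, the paths $\fX_t=\one+x_t$ and $\fY_t=\one+x_t+tw$ belong to $\cC^\alpha$.
They satisfy $d_\alpha(\fX,\fY)=0$, because $N\alpha<1$.

Suppose that $h\in C_0^\infty(V)$ and $\rho_\alpha(\fX\boxplus h,\fY)\le\varepsilon\le1$.
Constants below depend only on $\alpha$. Extend $h$ to $\bR$ by constants, and put
\[
y_I=|I|^\beta\int\Lambda_I\,\dd h,\qquad T=\sum_I\|y_I\|.
\]
The sum $T$ is finite because $h$ is Lipschitz. By \eqref{eq:dyson}, comparing the levels
$m\le j$ gives
\begin{equation}\label{eq:lower}
\|S(h)^m_{s,t}\|\le\varepsilon\min(t-s,1)^{m\alpha}\qquad(1\le m\le j),
\end{equation}
and comparing the level $N$ gives
\[
\Big\|S(h)^N_{0,1}+\sum_I(z_I\otimes y_I-y_I\otimes z_I)-w\Big\|\le\varepsilon.
\]
Let $\Sym$ be the operator on $V^{\otimes N}$ which averages over the permutations of the
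first $j$ factors. It has norm at most $1$, and it annihilates $z_I\otimes y_I$ because
$z_I$ is a Lie element of degree $j\ge2$. With $F_{s,t}=\Sym S(h)^N_{s,t}$ we get
\begin{equation}\label{eq:top}
\Big\|F_{0,1}-\sum_I\Sym(y_I\otimes z_I)-\Sym w\Big\|\le\varepsilon.
\end{equation}

\emph{Step 1: $\|F_{0,1}\|\le C\varepsilon(1+T)$.} By Chen's relation, and since the
symmetrisation of $S(h)^m_{s,t}$ is $h_{s,t}^{\otimes m}/m!$,
\[
F_{r-\delta,r+\delta}-F_{r-\delta,r}-F_{r,r+\delta}
=\sum_{m=1}^j\frac1{m!}\Sym\big(h_{r-\delta,r}^{\otimes m}\otimes
S(h)^{N-m}_{r,r+\delta}\big).
\]
This vanishes unless $r\in(0,1)$. By \eqref{eq:lower}, its norm is at most
$C\varepsilon\min(\delta,1)^\beta\|h_{r-\delta,r}\|$. The function
$\Phi(\delta)=\delta^{-1}\int_\bR F_{s,s+\delta}\,\dd s$ tends to $0$ as $\delta\to0$, and
to $F_{0,1}$ as $\delta\to\infty$. Summing $\Phi(2\delta)-\Phi(\delta)$ over
$\delta\in2^{\mathbb Z}$ gives
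\[
\|F_{0,1}\|\le C\varepsilon\sum_{\delta\in2^{\mathbb Z}}
\frac{\min(\delta,1)^\beta}{\delta}\int_0^1\|h_{r-\delta,r}\|\,\dd r
\le C\varepsilon\Big(1+\sum_{\delta\in2^{\mathbb Z},\ \delta<1}\delta^{\beta-1}
\int_\delta^1\|h_{r-\delta,r}\|\,\dd r\Big).
\]
Integration by parts shows that the coefficient of $\chi_I=1_{I_-}-1_{I_+}$ in the Haar
expansion of $h$ is $-\frac12|I|^{-\beta}y_I$. Moreover
$\int_\delta^1|\chi_I(r)-\chi_I(r-\delta)|\,\dd r\le4\min(\delta,|I|)$. Since $0<\beta<1$,
the last sum is therefore at most
\[
2\sum_I|I|^{-\beta}\|y_I\|\sum_{\delta\in2^{\mathbb Z}}\delta^{\beta-1}\min(\delta,|I|)
\le CT.
\]

\emph{Step 2: $T\le C\varepsilon$ for small $\varepsilon$.} The vector
$y_I'=y_I+(j-1)a_I^*(y_I)a_I$ has norm at least $\|y_I\|$. Choose $\xi_I$ in the unit ball
of $V^*$ with $\xi_I(y'_I)=\|y'_I\|$, and set
\[
\Xi=\sum_I\xi_I\otimes(a_I^*)^{\otimes(j-1)}\otimes b_I^*.
\]
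By H\"older's inequality and $q\le j$, this multilinear form has norm at most $1$. So it
defines a functional of norm at most $1$ on the projective tensor product. Inspecting the
last tensor factor, we see that $\Xi(\Sym w)=0$, and that the only word of $z_I$ which
contributes to $\Xi(\Sym(y_I\otimes z_I))$ is $a_I^{\otimes(j-1)}\otimes b_I$. Thus
\[
\Xi\big(\Sym(y_I\otimes z_I)\big)=\xi_I(y_I')/j\ge\|y_I\|/j.
\]
Applying $\Xi$ in \eqref{eq:top} and using Step 1, we obtain $T\le C\varepsilon(1+T)$.
This proves the claim.

For small $\varepsilon$, the two steps and \eqref{eq:top} give
$\|\Sym w\|\le C\varepsilon$. But $((u^*)^{\otimes j}\otimes v^*)(\Sym w)=1$. Hence
$\varepsilon$ is bounded below by a positive constant.
\end{proof}

\section{Applications to support theorems}\label{sec:5}

For $\fX\in\cC^\alpha$, write
$\cC^\alpha(\fX)=\{\fY\in\cC^\alpha:d_\alpha(\fX,\fY)=0\}$. The argument of
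\cite[Section 4]{BGN26} can now be run in each of these classes.

\begin{corollary}\label{cor:support}
Let $W$ be separable, let $\fX$ satisfy (A), and let $\fZ$ be a random variable with
values in $\cC^\alpha(\fX)$. Assume that the law of $\fZ\boxplus h$ is absolutely
continuous with respect to that of $\fZ$, for all $h$ in a $|\cdot|_\alpha$-dense subset
of $C_0^\infty(W)$. Then the support of the law of $\fZ$ is $\cC^\alpha(\fX)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:precise}, $\cC^\alpha(\fX)$ is the closure of a continuous image of a
separable space. It is therefore separable, and the support is not empty. The support is
closed and stable under the given translations, hence under all of $C_0^\infty(W)$ by
\eqref{eq:lip}. It thus contains the orbit closure of one of its points, which is
$\cC^\alpha(\fX)$.
\end{proof}

For $\fX=\one$, this is a criterion for full support in the space of geometric rough paths
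over any separable Banach space.

\subsection*{Fractional Brownian rough paths with a weakly geometric center}

Let $1/3<\alpha<\mathsf H\le1/2$. Let $B$ be a fractional Brownian motion in $\bR^d$ with
Hurst index $\mathsf H$, and let $\fB$ be its canonical lift. Given $\fX\in\cC^\alpha$ with
first level $x$, define $\fZ$ by $\fZ^1=x+B$ and
\[
\fZ^2_{s,t}=\fX^2_{s,t}+\fB^2_{s,t}+\int_s^tx_{s,r}\otimes\dd B_r
+\int_s^t\dd B_r\otimes x_{r,t},
\]
where the last two terms are Wiener integrals. For geometric $\fX$, this is the
non-centered rough path of \cite[Proposition 4.5]{BGN26}.

\begin{corollary}
For every weakly geometric $\fX\in\cC^\alpha$, the support of the law of $\fZ$ for
$\rho_\alpha$ is $\cC^\alpha(\fX)$. In particular, the supports associated with two centers
are either equal or disjoint.
\end{corollary}

\begin{proof}
The two Wiener integrals have $L^2$ norm at most $C[x]_\alpha|t-s|^{\alpha+\mathsf H}$.
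This is shown in the proof of \cite[Proposition 4.5]{BGN26}, and uses only the H\"older
regularity of $x$. By Gaussianity and Kolmogorov's criterion for rough paths, they are
almost surely $O(|t-s|^{\alpha+\mathsf H'})$ for each $\mathsf H'<\mathsf H$. The lift
$\fB$ is also $\mathsf H'$-H\"older. Taking $\mathsf H'>\alpha$, we get
$\fZ\in\cC^\alpha(\fX)$ almost surely.

Smooth paths $h$ which vanish near $0$ belong to the Cameron--Martin space of $B$, and
they are $|\cdot|_\alpha$-dense in $C_0^\infty(\bR^d)$. Replacing $B$ by $B+h$ changes
$\fB$ into $\fB\boxplus h$ almost surely \cite[Section 15.8]{FV10}, and adds to each Wiener
integral the corresponding integral against $h$. By \eqref{eq:dyson}, it changes $\fZ$
into $\fZ\boxplus h$. The Cameron--Martin theorem and Corollary~\ref{cor:support} complete
the proof.
\end{proof}

\end{document}
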